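\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Weak measurements of the critical Ising model]{Irrelevance of weak measurements for the critical Ising model above four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditioning an Ising model on noisy readings of all its bond energies produces a disordered spin system whose disorder is the measurement record. Replica field theory predicts that, at the critical temperature and above four dimensions, weak enough measurements leave the large scale behaviour unchanged (Nahum and Jacobsen, 2025). We prove this for the nearest neighbour model in every dimension $d\geq5$. For each $p$ and small enough measurement strength, the conditioned two-point function is within a small relative $L^p$ error of the unconditioned one, uniformly in the distance. We also prove a Central Limit Theorem for almost every record, and we confirm the exponent $4-d$ given by the Harris criterion. The proofs combine a martingale decomposition with a path expansion that is restarted wherever paths meet too often.
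\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A configuration $\sigma$ of the Ising model on $\zz^d$ is drawn at equilibrium, and an observer receives an independent noisy reading $Y_e$ of the energy $\sigma_u\sigma_v$ of each bond $e=uv$. The observer's knowledge is described by the law of $\sigma$ given $Y$. This is an Ising model with random couplings. At infinite temperature it is the random bond model on the Nishimori line \cite{Iba}, also studied under the name of group synchronization \cite{AMMSS}. The problem at the critical temperature was introduced by Nahum and Jacobsen \cite{NJ} and by P\"utz, Garratt, Nishimori, Trebst and Zhu \cite{PGNTZ}. It also describes weak quantum measurements of the associated Rokhsar--Kivelson state.

The basic question is whether an arbitrarily weak measurement, performed on every bond, changes the critical exponents. The renormalization group answers it with an analogue of the Harris criterion \cite{Harris}: the effective measurement strength at scale $L$ behaves like $L^{d-2x_E}$, where $x_E$ is the scaling dimension of the energy. Weak measurements should thus be relevant for $d=3$ and marginal for $d=2,4$. For $d>4$ one has $x_E=d-2$, and a \emph{weak measurement phase} with the exponents of the pure model is predicted \cite{NJ,WDN}. Write
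$$G(x,y)=\ee[\sigma_x\sigma_y],\qquad G^Y(x,y)=\ee[\sigma_x\sigma_y\mid Y].$$
In this phase the Edwards--Anderson correlator $\ee[G^Y(x,y)^2]$ should decay like $G(x,y)^2$, that is, like $|x-y|^{-2(d-2)}$.

To our knowledge this prediction has not been proved in any dimension. The closest exact result is due to Patil, P\"utz, Trebst, Zhu and Ludwig \cite{PPTZL} and to Wiese, Das and Nahum \cite{WDN}. They found that $\ee[(G^Y)^2]=G$ for Gaussian noise of one particular strength, the higher Nishimori point. By Jensen's inequality, $G^2\leq\ee[(G^Y)^2]\leq G$ at all smaller strengths. This leaves the exponent anywhere between $d-2$ and $2(d-2)$. Results on independent random bonds, such as the planar universality theorem of the preprint \cite{OAI}, concern a different model, since the record inherits long range correlations from $\sigma$.

In this article we prove that the weak measurement phase exists for the nearest neighbour model in every dimension $d\geq5$.

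\bigskip
A measurement is a pair $W=(W_+,W_-)$ of equivalent probability measures on a standard Borel space. Given $\sigma$, the variables $Y_e$ are independent and $Y_{uv}$ has law $W_{\sigma_u\sigma_v}$. We quantify its strength by
\begin{equation}\label{eq:strength}
\eps_p=\max_{s=\pm}\Big\|\frac{{\rm d}W_{-s}}{{\rm d}W_s}-1\Big\|_{L^p(W_s)}.
\end{equation}
The \emph{binary} measurement is $W_s(y)=(1+\gamma sy)/2$ for $y=\pm1$. The \emph{Gaussian} measurement is $W_s=\mathcal N(s\sqrt\Delta,1)$. For each $p$, $\eps_p$ is of order $\gamma$, respectively $\sqrt\Delta$, when these parameters are small. Let $\sigma$ be critical, let $p\geq2$ be even, and assume that $\eps_p$ is below a constant depending only on $d$ and $p$.

First, in Section~\ref{sec:twopoint}, we show that
$$\sup_{x,y\in\zz^d}\Big\|\frac{G^Y(x,y)}{G(x,y)}-1\Big\|_p\leq C_p\,\eps_p .$$
In particular $\ee|G^Y(x,y)|^s$ is of order $|x-y|^{-s(d-2)}$ for all $0<s\leq p$.

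Second, we consider the field $\Phi_L(f)=L^{-(d+2)/2}\sum_xf(x/L)\sigma_x$. In Section~\ref{sec:CLT} we prove a conditional Central Limit Theorem (CLT): when $\eps_4$ is small,
$$\lim_{L\to\infty}\Big(\ee\big[e^{i\Phi_L(f)}\mid Y\big]-e^{-\frac12\ee[\Phi_L(f)^2]}\Big)=0\quad\text{a.s.}$$
In Section~\ref{sec:Harris} we identify the rate at which the record becomes uninformative. For $W_+\neq W_-$ and nonzero $f\geq0$,
$$\Var\big(\ee[\Phi_L(f)^2\mid Y]\big)\asymp L^{4-d}.$$

\medskip
The main step is a moment bound for binary measurements, proved in Section~\ref{sec:moments}. We expand each factor $G^Y$ over the backbone paths of Aizenman \cite{A82,AF}. After averaging over $Y$, the paths attract each other weakly. For directed paths one would now use an exponential moment of the number of intersections, as in \cite{Bolt,ACHZ}. For undirected paths, random walk bounds cannot provide such a moment. Indeed, the intersection of two random walk ranges has only a stretched exponential tail \cite{KMSS}; see also \cite{BP}. To get around this we use the fact that a spin correlation never exceeds one. Once a path has interacted $\ell^{1/4}$ times in a cube of side $\ell$, we remove the interaction in that cube and restart the path at a cost polynomial in $\ell$. Only sparse sets of interaction points then occur, and the expansion converges. A martingale decomposition and a comparison between measurements give the other results.

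We do not locate the end of the weak measurement phase, which for Gaussian noise is predicted to be the higher Nishimori point \cite{PPTZL,WDN}. The admissible strength depends on $p$, and perfect measurements of a sparse set of bonds are not covered.

\medskip
Section~\ref{sec:prelim} fixes the notation and lists the known results we use. The last section treats the Gaussian example, where the Edwards--Anderson exponent is shown to take the values $2(d-2)$, $d-2$ and $0$ as the strength increases.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Ising model and measurement record}
Throughout, $d\geq5$ and $\beta$ is the critical inverse temperature of the nearest neighbour model on $\zz^d$. We write $|x|$ for the supremum norm. A \emph{box} is a set $\Lambda_L=\{x\in\zz^d:|x|\leq L\}$. For an edge $e=uv$ we set $\sigma_e=\sigma_u\sigma_v$. Constants $c,C>0$ may change from line to line. They depend only on $d$ and on their subscripts, unless stated otherwise.

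For a box $\Lambda$ with edge set $E$ and $J\in[0,\infty)^E$, let $\langle\cdot\rangle_J$ be the expectation on $\{\pm1\}^\Lambda$ with weight proportional to $\exp(\sum_eJ_e\sigma_e)$. A semicolon denotes a covariance. Let $\pp_\Lambda$ be the joint law of $(\sigma,Y)$ when $J\equiv\beta$. Let $\pp=\pp_{\zz^d}$ be the joint law when $\sigma$ is drawn from the limit of these spin measures as $\Lambda\uparrow\zz^d$. The functions $G_\Lambda$ and $G^Y_\Lambda$ are defined like $G$ and $G^Y$, using $\pp_\Lambda$.

Let $k_r(x)=(1+|x|)^{-r}$ for $r>0$, and let $g=k_{d-2}$. One of $|x-w|$ and $|w-y|$ is at least $|x-y|/2$. Hence, for every $X\subset\zz^d$,
\begin{equation}\label{eq:conv}
\sum_{w\in X}k_r(x-w)k_r(w-y)\leq2^{r+1}k_r(x-y)\,\sup_{u\in\zz^d}\sum_{w\in X}k_r(u-w).
\end{equation}

\subsection{Known results on the Ising model}
We use freely the Griffiths and FKG inequalities \cite{FV}, the Edwards--Sokal coupling, and the stochastic monotonicity of the random cluster measure in the couplings \cite{Grim}. In particular $G_\Lambda\uparrow G$. We also need the following five facts.

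\smallskip
\noindent\textbf{Lebowitz inequality} \cite{Leb}. For $J\geq0$ and all sites $x,y,u,v$,
\begin{equation}\label{eq:Leb}
0\leq\langle\sigma_x\sigma_y;\sigma_u\sigma_v\rangle_J\leq\langle\sigma_x\sigma_u\rangle_J\langle\sigma_y\sigma_v\rangle_J+\langle\sigma_x\sigma_v\rangle_J\langle\sigma_y\sigma_u\rangle_J .
\end{equation}

\noindent\textbf{Simon--Lieb inequality} \cite{Lieb}. For $Q\subset\zz^d$ let $Q^+$ be the set of sites of $\Lambda$ at distance at most one from $Q$. Let $J\geq0$, and let $J'$ be obtained from $J$ by setting to zero the couplings of all edges with an endpoint in $Q$. For $z\in Q\cap\Lambda$ and $y\in\Lambda\setminus Q^+$,
\begin{equation}\label{eq:SL}
\langle\sigma_y\sigma_z\rangle_J\leq\sum_{v\in Q^+\setminus Q}\langle\sigma_y\sigma_v\rangle_{J'}\langle\sigma_v\sigma_z\rangle_J .
\end{equation}

\noindent\textbf{Critical two-point function.} For all $x,y\in\zz^d$,
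\begin{equation}\label{eq:IR}
c\,g(x-y)\leq G(x,y)\leq C\,g(x-y).
\end{equation}
The upper bound is the pointwise form of the infrared bound \cite{FSS}. The lower bound is due to Duminil-Copin and Panis. Both can be found in \cite{DCP}.

\smallskip
\noindent\textbf{Gaussian fluctuations} \cite{A82,Fro}. Let $f\in C_c(\rr^d)$ be real and let $v_L(f)=\ee[\Phi_L(f)^2]$, which is bounded in $L$ by \eqref{eq:IR}. For every $n$, $\ee[\Phi_L(f)^{2n}]-(2n-1)!!\,v_L(f)^n\to0$ as $L\to\infty$. By the method of moments,
\begin{equation}\label{eq:Gauss}
\ee[e^{i\Phi_L(f)}]-e^{-v_L(f)/2}\xrightarrow[L\to\infty]{}0.
\end{equation}

\noindent\textbf{Aizenman--Graham inequality} \cite{AG}. Let $U(x,y,u,v)\geq0$ be the difference between the right side and the middle term of \eqref{eq:Leb}, computed under $\pp$. Then
\begin{equation}\label{eq:AG}
\begin{split}
U(x,y,u,v)\leq{}&C\sum_{w}\sum_{e\ni w}\Cov(\sigma_x\sigma_y,\sigma_e)\,G(w,u)G(w,v)\\
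&+C\,G(x,y)\big(G(x,u)G(x,v)+G(y,u)G(y,v)\big).
\end{split}
\end{equation}
The finite volume inequality passes to the limit by \eqref{eq:Leb}, \eqref{eq:IR} and dominated convergence. We use it only in Section~\ref{sec:Harris}.

\section{Moment bound for binary measurements}\label{sec:moments}

All our results rest on the following estimate.

\begin{thm}\label{thm:moments}
There exist $c_0,C>0$ such that, for every integer $n\geq2$, the binary measurement with $0<\gamma\leq c_0n^{-2}$ satisfies
$$\ee_\Lambda\big[G^Y_\Lambda(x,y)^n\big]^{1/n}\leq C\,g(x-y)$$
for every box $\Lambda$ and all $x,y\in\Lambda$.
\end{thm}

In this section we fix $\Lambda$, its edge set $E$ and the sites $x,y$. We put $t=\tanh\beta$ and take $c_0\leq t/2$, so that $\gamma\leq t/2$. By Bayes' formula, the law of $\sigma$ given $Y$ is the Ising model with positive couplings $J_e=\beta+Y_e\operatorname{artanh}\gamma$. Let
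$$\tau(Y_e)=\tanh J_e=\frac{t+\gamma Y_e}{1+t\gamma Y_e},\qquad\delta=\frac{\tau(1)}{\tau(-1)}-1\leq\frac{4\gamma}t .$$
For $A\subset\Lambda$, let $Y^A$ be the record equal to $1$ on the edges with both endpoints in $A$, and equal to $Y$ elsewhere.

\subsection{Trails}
For $H\subset E$, let $G_H^Y$ be the two-point function of the model with couplings $J_e$ on $H$ and zero elsewhere. Write $\partial\eta$ for the set of sites of odd degree in an edge set $\eta$. The high temperature expansion reads, for $u\neq v$,
$$G_H^Y(u,v)=\frac1{Z_H(Y)}\sum_{\substack{\eta\subset H\\ \partial\eta=\{u,v\}}}\prod_{e\in\eta}\tau(Y_e),\qquad Z_H(Y)=\sum_{\substack{\eta\subset H\\ \partial\eta=\emptyset}}\prod_{e\in\eta}\tau(Y_e).$$
When $Y$ is omitted from such a symbol, every $\tau(Y_e)$ is replaced by $t$.

Let $\pi(Y)=\prod_{e\in E}(1+t\gamma Y_e)/2$. Under $\pi$ the variables $\tau(Y_e)$ are independent with mean $t$. Therefore
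$$P_H(Y)=\pi(Y)\,Z_H(Y)/Z_H$$
is a probability measure. The identity $(1+t\sigma_e)(1+\gamma Y_e\sigma_e)=(1+t\gamma Y_e)(1+\tau(Y_e)\sigma_e)$ shows that $P_E$ is the law of $Y$ under $\pp_\Lambda$.

\begin{lem}\label{lem:mono}
If $H'\subset H\subset E$, then $Z_{H'}(Y)/Z_H(Y)$ is nonincreasing in $Y$. Moreover, $P_H$ is stochastically dominated by $P_E$.
\end{lem}
\begin{proof}
The inverse ratio is the expectation of $\prod_{e\in H\setminus H'}(1+\tau(Y_e)\sigma_e)$ in the model on $H'$. Expanding the product, the Griffiths inequalities show that it is nondecreasing in $Y$.

The probability $P_E(Y)$ is proportional to $\sum_\sigma\exp(\sum_eJ_e\sigma_e)$. The mixed second derivatives in $J$ of the logarithm of this sum are $\langle\sigma_e;\sigma_{e'}\rangle_J$, which is nonnegative for $J\geq0$. So $P_E$ satisfies the FKG lattice condition. The density $P_H/P_E$ is nonincreasing by the first part, and the FKG inequality gives the domination.
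\end{proof}

Fix a total order on $E$. An \emph{$H$-trail} is a sequence of sites $\omega=(u_0,\dots,u_m)$, with $m\geq0$, obeying the following rule. Start with $H_0=H$. For $i\geq1$, the edge $e_i=u_{i-1}u_i$ must belong to $H_{i-1}$, and $H_i$ is obtained from $H_{i-1}$ by removing $e_i$ and all smaller edges incident to $u_{i-1}$. We write $\omega:u_0\to u_m$, we set $H^\omega=H_m$, and we define
$$\rho_H^Y(\omega)=\frac{Z_{H^\omega}(Y)}{Z_H(Y)}\prod_{i=1}^m\tau(Y_{e_i})\leq1 .$$
Cutting an $H$-trail at any time gives an $H$-trail $\omega$ followed by an $H^\omega$-trail $\omega'$, and
\begin{equation}\label{eq:mult}
\rho_H^Y(\omega\circ\omega')=\rho_H^Y(\omega)\,\rho^Y_{H^\omega}(\omega').
\end{equation}
The next lemma is the standard backbone representation.

\begin{lem}\label{lem:backbone}
The function $G_H^Y(u,v)$ is the sum of $\rho_H^Y(\omega)$ over the $H$-trails $\omega:u\to v$ that visit $v$ only once. The same holds without $Y$. Summing over all $H$-trails from $u$ to $v$,
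\begin{equation}\label{eq:trailsum}
\sum_{\omega:u\to v}\rho_H(\omega)\leq C\,g(u-v).
\end{equation}
\end{lem}
\begin{proof}
The first claim is trivial for $u=v$. Otherwise let $\eta\subset H$ with $\partial\eta=\{u,v\}$. Walk from $u$, always along the smallest unused edge of $\eta$, and stop on reaching $v$. By parity the walk cannot get stuck earlier. It is an $H$-trail. The sets $\eta$ producing a given trail $\omega$ are exactly the unions of the edges of $\omega$ with a set $\eta'\subset H^\omega$ such that $\partial\eta'=\emptyset$. This proves the first claim.

For \eqref{eq:trailsum}, cut $\omega$ at its visits to $v$ and use \eqref{eq:mult}. The first piece contributes at most $G_H(u,v)\leq G(u,v)$. It is followed by at most $d$ loops, since each loop uses two edges incident to $v$. A loop is one step followed by a trail stopped at $v$, so it contributes at most $2d$. We conclude by \eqref{eq:IR}.
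\end{proof}

\subsection{Broken trails}
We now bound the effect of raising the record on a set $A$.

\begin{lem}\label{lem:onestep}
Let $H\subset E$, $A\subset\Lambda$ and $u\in\Lambda$. For each $z\in A$ let $Q(z)\subset\zz^d$ contain $z$. Then
$$G_H^{Y^A}(u,y)\leq\sum_{\omega:u\to y}\rho_H^Y(\omega)+\delta\sum_{z\in A}\ \sum_{\omega:u\to z}\rho_H^Y(\omega)\sum_{v\in Q(z)^+}G_{H^\omega}^{Y^{A\setminus Q(z)}}(v,y).$$
\end{lem}
\begin{proof}
Expand the left side by Lemma~\ref{lem:backbone}. For a trail with edges $e_1,\dots,e_m$, let $\tau_i=\tau(Y_{e_i})$ and $\tau_i'=\tau(Y^A_{e_i})$, and write
$$\prod_i\tau_i'=\prod_i\tau_i+\sum_{i=1}^m\Big(\prod_{j<i}\tau_j\Big)(\tau_i'-\tau_i)\prod_{j>i}\tau_j' .$$
By Lemma~\ref{lem:mono}, the first product contributes at most the first sum in the statement.

We have $0\leq\tau_i'-\tau_i\leq\delta\tau_i$, and this difference vanishes unless both endpoints of $e_i$ are in $A$. Cut the trail just after $e_i$ into $\omega:u\to z$ and $\omega':z\to y$. Factor the ratio of partition functions as in \eqref{eq:mult}, and apply Lemma~\ref{lem:mono} to the first factor. The $i$-th term is then at most
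$$\delta\,\one_{z\in A}\,\rho_H^Y(\omega)\,\rho_{H^\omega}^{Y^A}(\omega').$$
The trail $\omega'$ visits $y$ only once, so its weights sum to at most $G_{H^\omega}^{Y^A}(z,y)$.

It remains to bound this correlation by the sum over $v$. If $y\in Q(z)^+$, the term $v=y$ equals one, which suffices. Otherwise apply \eqref{eq:SL} and bound its last factor by one. The records $Y^A$ and $Y^{A\setminus Q(z)}$ agree on the edges with no endpoint in $Q(z)$, so the Griffiths inequalities complete the proof.
\end{proof}

We iterate this lemma with sets $Q(z)$ that depend on the earlier steps. A \emph{dyadic cube} is a set $Q=2^jw+\{0,\dots,2^j-1\}^d$ with $j\geq0$ and $w\in\zz^d$. Its side is $\ell(Q)=2^j$. A finite set of sites is \emph{$n$-sparse} if it has at most $2n\,\ell(Q)^{1/4}$ points in every dyadic cube $Q$.

Given sites $z_1,\dots,z_k$, let $Q_i$ be the largest dyadic cube $Q\ni z_i$ such that
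$$\#\{j\leq i:z_j\in Q\}\geq\ell(Q)^{1/4}.$$
It exists because $\{z_i\}$ satisfies this condition, and it depends only on $z_1,\dots,z_i$. We call the sequence \emph{admissible} if $z_i\notin Q_1\cup\dots\cup Q_{i-1}$ for all $i$.

\begin{lem}\label{lem:admissible}
The points of an admissible sequence $z_1,\dots,z_k$ are distinct and form a $1$-sparse set. Moreover, $\prod_{i=1}^k\ell(Q_i)\leq C^k$.
\end{lem}
\begin{proof}
The points are distinct because $z_i\in Q_i$. If $z_i$ is the $\lceil\ell(Q)^{1/4}\rceil$-th point to fall in a dyadic cube $Q$, then $Q\subset Q_i$, and no later point falls in $Q$. This proves sparsity.

The cubes $Q_i$ are distinct, since $Q_i$ contains $z_i$ and the earlier ones do not. Those of side $2^j$ are therefore disjoint. Each contains at least $2^{j/4}$ of the points, so there are at most $k2^{-j/4}$ of them. Hence $\sum_i\log_2\ell(Q_i)\leq k\sum_{j\geq0}j2^{-j/4}$.
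\end{proof}

A \emph{broken trail} is a sequence $\Omega=(\omega_0,\dots,\omega_k)$, with $k\geq0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\omega_0$ is an $E$-trail, and each $\omega_i$ is a trail in the edge set left by $\omega_0,\dots,\omega_{i-1}$;
\item $\omega_0$ starts at $x$ and $\omega_k$ ends at $y$;
\item the final sites $z_1,\dots,z_k$ of $\omega_0,\dots,\omega_{k-1}$ form an admissible sequence;
\item $\omega_i$ starts in $Q_i^+$ for $1\leq i\leq k$.
\end{enumerate}
Let $S(\Omega)=\{z_1,\dots,z_k\}$ be its set of \emph{marks}, $V(\Omega)$ the set of sites it visits, and $E^\Omega$ the edge set left at the end. Its weight is the product of the weights of its pieces, namely
$$\rho^Y(\Omega)=\frac{Z_{E^\Omega}(Y)}{Z_E(Y)}\prod_{e\in\Omega}\tau(Y_e).$$
The product runs over the traversed edges. They are distinct and lie outside $E^\Omega$.

Apply Lemma~\ref{lem:onestep} with $H=E$ and $u=x$, then again to each correlation on its right side, and so on. After the marks $z_1,\dots,z_i$ have been chosen, take for $Q(z)$ the cube $Q_{i+1}$ of the sequence $(z_1,\dots,z_i,z)$. The raised set is then $A\setminus(Q_1\cup\dots\cup Q_i)$, so the marks are admissible. This set loses a point at each step, so the iteration stops. We obtain
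\begin{equation}\label{eq:expansion}
G_E^{Y^A}(x,y)\leq\sum_{\Omega:\,S(\Omega)\subset A}\delta^{|S(\Omega)|}\rho^Y(\Omega).
\end{equation}

The next lemma is where we use that the disorder is a measurement record: the law of $Y$ cancels the denominator $Z_E(Y)$.

\begin{lem}\label{lem:tilt}
For every broken trail $\Omega$ and every nonnegative nondecreasing function $F$,
$$\ee_\Lambda\big[\rho^Y(\Omega)F(Y)\big]\leq\rho(\Omega)\,\ee_\Lambda\big[F(Y^{V(\Omega)})\big].$$
\end{lem}
\begin{proof}
Let $H=E^\Omega$ and $V=V(\Omega)$. Since $F(Y)\leq F(Y^V)$, the left side is at most
$$\frac1{Z_E}\sum_Y\pi(Y)\,Z_H(Y)\,F(Y^V)\prod_{e\in\Omega}\tau(Y_e).$$
Neither $Z_H(Y)$ nor $F(Y^V)$ depends on the variables $Y_e$ with $e\in\Omega$. We may therefore replace each factor $\tau(Y_e)$ by its mean $t$. The result is $\rho(\Omega)\sum_YP_H(Y)F(Y^V)$, and Lemma~\ref{lem:mono} allows us to replace $P_H$ by $P_E$.
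\end{proof}

\subsection{Sums over sparse sets}
For a set $T$ of $m\geq0$ sites, let
$$D_r(T)=\sum_{(w_1,\dots,w_m)}\ \prod_{j=0}^mk_r(w_j-w_{j+1}),\qquad w_0=x,\quad w_{m+1}=y,$$
where the sum is over the orderings of $T$. We write $D=D_{d-2}$.

\begin{lem}\label{lem:chain}
There exists $C_1\geq1$ such that, for all $S\subset T\subset\Lambda$,
$$\sum_{\Omega:\,S(\Omega)=S,\ V(\Omega)\supset T}\rho(\Omega)\leq C_1^{|T|+1}D(T).$$
\end{lem}
\begin{proof}
Assign to each mark $z_i$ the final position of $\omega_{i-1}$, and to each point of $T\setminus S$ its first occurrence in $\Omega$. This gives an ordering $w_1,\dots,w_m$ of $T$. Fix this ordering. It determines the order of the marks, and hence the cubes $Q_i$.

Cutting $\Omega$ at these positions produces $m+1$ trails, indexed by $0\leq j\leq m$, from which $\Omega$ can be recovered. Trail $j$ ends at $w_{j+1}$. It starts in $Q_i^+$ if $j\geq1$ and $w_j=z_i$, and at $w_j$ otherwise. By \eqref{eq:mult} the weight factorizes. We sum over the trails from last to first using \eqref{eq:trailsum}, which is uniform in the edge set. At a mark we also sum over the starting point, using
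$$\sum_{v\in Q_i^+}g(v-w)\leq C\,\ell(Q_i)^{2d}\,g(z_i-w).$$
By Lemma~\ref{lem:admissible}, the product of the factors $\ell(Q_i)^{2d}$ is at most $C^{|S|}$. Summing over the orderings gives the claim.
\end{proof}

The sum $D(T)$ has $|T|!$ terms. For sparse sets this factorial does no harm.

\begin{lem}\label{lem:sparse}
There exists $C_2$ such that, for all $n\geq1$ and $m\geq0$,
$$\sum_{T\ n\text{-sparse},\ |T|=m}D(T)^2\leq(C_2n)^m\,g(x-y)^2 .$$
\end{lem}
\begin{proof}
Let $a=d-\frac92$ and $b=d+\frac12$. Then $k_ak_b=g^2$, and the Cauchy--Schwarz inequality gives $D(T)^2\leq D_a(T)D_b(T)$.

Since $d\geq5$, we have $a\geq\frac12$. A ball of radius $2^{j+1}$ is covered by a bounded number of dyadic cubes of side $2^j$. So, for $T$ an $n$-sparse set,
$$\sup_u\sum_{w\in T}k_a(u-w)\leq Cn\sum_{j\geq0}2^{j/4}2^{-ja}\leq Cn .$$
Enlarge the sum defining $D_a(T)$ to all of $T^m$, and apply \eqref{eq:conv} $m$ times with $X=T$. This gives $D_a(T)\leq(Cn)^mk_a(x-y)$.

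Since $b>d$, the same argument with $X=\zz^d$ gives $\sum_{|T|=m}D_b(T)\leq C^mk_b(x-y)$. The lemma follows by multiplying the two bounds.
\end{proof}

\subsection{Proof of the moment bound, Theorem~\ref{thm:moments}}
Let $M_j(A)=\ee_\Lambda[G_E^{Y^A}(x,y)^j]$. Expand one factor by \eqref{eq:expansion}, and apply Lemma~\ref{lem:tilt} with $F(Y)=G_E^{Y^A}(x,y)^{j-1}$. This function is nondecreasing, and $(Y^V)^A\leq Y^{A\cup V}$. Hence
$$M_j(A)\leq\sum_{\Omega:\,S(\Omega)\subset A}\delta^{|S(\Omega)|}\rho(\Omega)\,M_{j-1}\big(A\cup V(\Omega)\big).$$
Iterating from $A=\emptyset$,
\begin{equation}\label{eq:replicas}
\ee_\Lambda\big[G_\Lambda^Y(x,y)^n\big]\leq\sum_{\Omega_1,\dots,\Omega_n}\ \prod_{i=1}^n\delta^{|S(\Omega_i)|}\rho(\Omega_i)\,\one\Big\{S(\Omega_i)\subset\bigcup_{j<i}V(\Omega_j)\Big\}.
\end{equation}

Consider a nonzero term. For $j<i$, let $S_{ij}=S_{ji}$ be the set of marks $z$ of $\Omega_i$ for which $j$ is the least index with $z\in V(\Omega_j)$. These sets are $1$-sparse. The set $S(\Omega_i)$ is the disjoint union of the $S_{ij}$ with $j<i$, and $V(\Omega_i)$ contains $T_i=\bigcup_{j\neq i}S_{ij}$.

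Fix the family $(S_{ij})$ and apply Lemma~\ref{lem:chain} to each $\Omega_i$. Since $\sum_i|T_i|\leq2\sum_{j<i}|S_{ij}|$, the right side of \eqref{eq:replicas} is at most
$$C_1^n\sum_{(S_{ij})}\ \prod_{j<i}\alpha^{|S_{ij}|}\prod_{i=1}^nD(T_i),\qquad\alpha=C_1^2\delta ,$$
where each $S_{ij}$ now ranges over all $1$-sparse subsets of $\Lambda$.

This sum is an integral against a product measure, and each variable $S_{ij}$ occurs in exactly two of the factors $D(T_i)$. By the generalized H\"older inequality \cite{Finner}, such an integral is bounded by the product of the $L^2$ norms of the factors, each taken over its own variables. The set $T_i$ is $n$-sparse. The total weight of the $(n-1)$-tuples of sets with a given union $T$ is at most $\alpha_n^{|T|}$, where $\alpha_n=(1+\alpha)^{n-1}-1$. By Lemma~\ref{lem:sparse}, each squared norm is thus at most
$$\sum_{T\ n\text{-sparse}}\alpha_n^{|T|}D(T)^2\leq g(x-y)^2\sum_{m\geq0}(C_2n\alpha_n)^m .$$
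If $\gamma\leq c_0n^{-2}$ with $c_0$ small enough, then $C_2n\alpha_n\leq\frac12$. So \eqref{eq:replicas} is at most $(\sqrt2\,C_1g(x-y))^n$. \qed

\section{Martingale decomposition and two-point function}\label{sec:twopoint}

We now turn to general measurements and prove the main theorem.

\begin{thm}\label{thm:main}
For every even $p\geq2$ there exist $\eps_p^*,C_p>0$ such that, if $\eps_p\leq\eps_p^*$, then
$$\big\|G^Y(x,y)-G(x,y)\big\|_{L^p(\pp)}\leq C_p\,\eps_p\,G(x,y)$$
for all $x,y\in\zz^d$. Moreover, for $0<s\leq p$,
$$\tfrac34\,2^{-s}\,G(x,y)^s\leq\ee\,|G^Y(x,y)|^s\leq2^s\,G(x,y)^s .$$
In every box, $\|G_\Lambda^Y(x,y)-G_\Lambda(x,y)\|_{L^p(\pp_\Lambda)}\leq C_p\,\eps_p\,G(x,y)$.
\end{thm}

\subsection{Comparison of measurements}
A general measurement can produce negative couplings, to which the correlation inequalities do not apply. The next lemma reduces everything to the binary case. For $p=2$ it is the edge by edge comparison used by Polyanskiy and Wu \cite{PW}.

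\begin{lem}\label{lem:compare}
For every even $p\geq2$ there exists $c_p>0$ with the following property. Let $Y$ be the record of $W$, and let $Y'$ be a binary record with parameter $\gamma\in(0,1)$. If $\eps_p\leq c_p\gamma$, then for every box $\Lambda$ and every real function $F$ of the spins,
$$\big\|\ee_\Lambda[F\mid Y]\big\|_p\leq\big\|\ee_\Lambda[F\mid Y']\big\|_p .$$
\end{lem}
\begin{proof}
It suffices to replace $W$ by the binary measurement on one edge $e$, with arbitrary measurements on the other edges. Condition on the readings of those edges. Under the conditional law, let $q$ be the probability that $\sigma_e=1$, let $a$ be the mean of $F$, and let $\kappa=\Cov(F,\one_{\sigma_e=1})$. Let $w_\pm$ be densities of $W_\pm$ with respect to a common measure, and put $w_q=qw_++(1-q)w_-$.

The reading $Y_e$ has density $w_q$. By Bayes' formula, it changes the mean of $F$ to $a+\kappa\xi$, where
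$$\xi=\frac{w_+-w_-}{w_q}(Y_e).$$
The variable $\xi$ is centred. Its $p$-th moment $\int|w_+-w_-|^pw_q^{1-p}$ is convex in $q$, so it is at most $\eps_p^p$ by \eqref{eq:strength}. The corresponding variable $\xi'$ for the binary measurement is centred and satisfies $|\xi'|\geq\gamma$.

Consider the Taylor remainder
$$R(a,h)=(a+h)^p-a^p-pa^{p-1}h=p(p-1)h^2\int_0^1(1-u)(a+uh)^{p-2}\,{\rm d}u .$$
The integral is continuous, homogeneous of degree $p-2$, and positive for $(a,h)\neq(0,0)$. Hence $R(a,h)$ lies between two positive multiples of $a^{p-2}h^2+h^p$, with constants depending only on $p$. If $c_p$ is small enough, the mean of $R(a,\kappa\xi)$ is therefore at most that of $R(a,\kappa\xi')$. As $\xi$ and $\xi'$ are centred, the same inequality holds between the means of $(a+\kappa\xi)^p$ and $(a+\kappa\xi')^p$. We conclude by averaging over the other readings.
\end{proof}

\subsection{Fluctuations of conditional expectations}
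Let $F$ be a real function of finitely many spins, and let $K:\zz^d\times\zz^d\to[0,\infty)$ have finite support. We say that $K$ \emph{dominates} $F$ if
\begin{equation}\label{eq:dominated}
|\langle F;\sigma_e\rangle_J|\leq\sum_{x,y}K(x,y)\,\langle\sigma_x\sigma_y;\sigma_e\rangle_J
\end{equation}
for every box containing the sites involved, all positive couplings $J$ and every edge $e$. We set
$$N(K)^2=\sum_{z\in\zz^d}\Big(\sum_{x,y}K(x,y)\,g(x-z)\,g(y-z)\Big)^2 .$$

\begin{prop}\label{prop:fluct}
For every even $p\geq2$ there exist $\eps_p^*,C_p>0$ such that, if $\eps_p\leq\eps_p^*$ and $K$ dominates $F$, then
$$\big\|\ee_\Lambda[F\mid Y]-\ee_\Lambda F\big\|_p\leq C_p\,\eps_p\,N(K).$$
Here $\Lambda$ is either $\zz^d$ or a box containing the sites involved.
\end{prop}
\begin{proof}
First let $\Lambda$ be a box, and consider the binary measurement with $\gamma\leq c_0(2p)^{-2}$. Enumerate the edges as $e_1,e_2,\dots$, and let $\langle\cdot\rangle_i$ be the conditional expectation given $Y_{e_1},\dots,Y_{e_i}$. It is an Ising expectation with positive couplings. By Jensen's inequality and Theorem~\ref{thm:moments},
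\begin{equation}\label{eq:partial}
\|\langle\sigma_x\sigma_u\rangle_i\|_{2p}\leq C\,g(x-u).
\end{equation}
By Bayes' formula, the martingale $\langle F\rangle_i$ has increments
$$X_i=\langle F\rangle_i-\langle F\rangle_{i-1}=\frac{\gamma Y_{e_i}\langle F;\sigma_{e_i}\rangle_{i-1}}{1+\gamma Y_{e_i}\langle\sigma_{e_i}\rangle_{i-1}} .$$
The denominator is at least $\frac12$. Let $z$ be an endpoint of $e_i$. From \eqref{eq:dominated}, \eqref{eq:Leb}, the Cauchy--Schwarz inequality and \eqref{eq:partial}, we get
$$\|X_i\|_p\leq C\gamma\sum_{x,y}K(x,y)\,g(x-z)\,g(y-z).$$
The Burkholder and Minkowski inequalities then give
$$\Big\|\sum_iX_i\Big\|_p\leq C_p\Big(\sum_i\|X_i\|_p^2\Big)^{1/2}\leq C_p\,\gamma\,N(K).$$

For a general measurement we may assume $\eps_p>0$. Applying Lemma~\ref{lem:compare} to $F-\ee_\Lambda F$ with $\gamma=\eps_p/c_p$ proves the claim in every box.

Finally, let $B$ be a finite set of edges. By Jensen's inequality the bound also holds for $\ee_\Lambda[F\mid Y_B]-\ee_\Lambda F$. The $L^p$ norm of this variable is a continuous function of the law of finitely many spins, by Bayes' formula and dominated convergence. We may thus let $\Lambda\uparrow\zz^d$. We then let $B$ increase to the set of all edges and use martingale convergence.
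\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\sigma_x\sigma_y$ is dominated by $K=\one_{\{(x,y)\}}$. Since $2(d-2)>d$, \eqref{eq:conv} and \eqref{eq:IR} give $N(K)\leq CG(x,y)$. Proposition~\ref{prop:fluct} yields both $L^p$ bounds.

Decrease $\eps_p^*$ so that $C_p\eps_p^*\leq\frac14$. Then $\|G^Y\|_p\leq2G$, and Markov's inequality gives $\pp(G^Y\geq G/2)\geq\frac34$. The bounds on the moments follow.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} shows that the spin glass susceptibility $\sum_y\ee[G^Y(0,y)^2]$ is finite at the critical temperature when $\eps_2\leq\eps_2^*$.
\end{rem}

\section{Conditional Central Limit Theorem}\label{sec:CLT}

The next theorem says that the law of the spin field at large scales does not depend on the record. The scale $L$ runs over the positive integers.

\begin{thm}\label{thm:CLT}
Let $f\in C_c(\rr^d)$ be real.
\begin{enumerate}[label=(\arabic*)]
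\item If $p\geq2$ is even and $\eps_p\leq\eps_p^*$, then for $F=\Phi_L(f)^2$ and for $F=e^{i\Phi_L(f)}$,
$$\big\|\ee[F\mid Y]-\ee F\big\|_p\leq C_{p,f}\,\eps_p\,L^{(4-d)/2}.$$
\item If $\eps_4\leq\eps_4^*$, then $\ee[e^{i\Phi_L(f)}\mid Y]-e^{-v_L(f)/2}\to0$ almost surely as $L\to\infty$.
\end{enumerate}
\end{thm}

To handle the characteristic function we compare it with a monotone function, in the manner of Newman \cite{New}.

\begin{lem}\label{lem:cos}
Let $h:\zz^d\to\rr$ have finite support, and let $\sigma(h)=\sum_xh(x)\sigma_x$. The kernel $K(x,y)=|h(x)h(y)|$ dominates both $\sigma(h)^2$ and $\cos\sigma(h)$.
\end{lem}
\begin{proof}
The first claim follows from the lower bound in \eqref{eq:Leb}. For the second, write $h(\mathcal C)$ and $|h|(\mathcal C)$ for the sums of $h$ and $|h|$ over a set $\mathcal C$. By the Edwards--Sokal coupling, $\langle\sigma(|h|)^2\pm\cos\sigma(h)\rangle_J$ is the random cluster expectation of
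$$\sum_{\mathcal C}|h|(\mathcal C)^2\pm\prod_{\mathcal C}\cos h(\mathcal C),$$
where $\mathcal C$ runs over the clusters. Merging two clusters $\mathcal C,\mathcal C'$ increases the sum by $2|h|(\mathcal C)|h|(\mathcal C')$. It changes the product by at most $|\sin h(\mathcal C)\sin h(\mathcal C')|$, which is no larger. Both functions are therefore nondecreasing in the bond configuration, and their expectations are nondecreasing in $J_e$. Differentiating in $J_e$ gives \eqref{eq:dominated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
The law of $(\sigma,Y)$ is invariant under $\sigma\mapsto-\sigma$, so we may replace $e^{i\Phi_L(f)}$ by $\cos\Phi_L(f)$. Let $h(x)=L^{-(d+2)/2}f(x/L)$. Then
\begin{equation}\label{eq:profile}
\sum_x|h(x)|\,g(x-z)\leq C_f\,L^{(2-d)/2}\,(1+|z|/L)^{2-d}.
\end{equation}
For the kernel of Lemma~\ref{lem:cos}, $N(K)^2$ is the sum over $z$ of the fourth power of the left side. Thus $N(K)^2\leq C_fL^{4-2d}L^d=C_fL^{4-d}$, and Proposition~\ref{prop:fluct} gives (1).

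For $p=4$, the fourth moments in (1) are $O(L^{-2(d-4)})$, which is summable in $L$. Hence $\ee[F\mid Y]-\ee F\to0$ almost surely, and \eqref{eq:Gauss} gives (2).
\end{proof}

\section{Harris exponent}\label{sec:Harris}

The rate in Theorem~\ref{thm:CLT} is sharp, and it is the one predicted by the Harris criterion.

\begin{thm}\label{thm:Harris}
Assume $W_+\neq W_-$ and $\eps_2\leq\eps_2^*$. Let $f\in C_c(\rr^d)$ be nonnegative and nonzero. There exist $c,C>0$, depending on $d$, $f$ and $W$, such that for all large $L$,
$$c\,L^{4-d}\leq\Var\big(\ee[\Phi_L(f)^2\mid Y]\big)\leq C\,L^{4-d}.$$
\end{thm}
\begin{proof}
The upper bound is part of Theorem~\ref{thm:CLT}. For the lower bound we test against a linear statistic of the record. In this proof constants may depend on $f$ and $W$. Let $F=\Phi_L(f)^2$ and $r_e=\Cov(F,\sigma_e)$. Let $\psi(z)=\sum_xh(x)G(x,z)$, with $h\geq0$ as in \eqref{eq:profile}. For $e=uv$,
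$$0\leq r_e=2\psi(u)\psi(v)-\sum_{x,y}h(x)h(y)\,U(x,y,u,v)\leq2\psi(u)\psi(v).$$
Sum over all edges, and use \eqref{eq:AG} together with $\sum_zg(z)^2<\infty$. We obtain
$$2\sum_{e=uv}\psi(u)\psi(v)\leq C\sum_er_e+C\,v_L(f).$$
By \eqref{eq:IR}, $\psi\geq cL^{(2-d)/2}$ on $\Lambda_L$, so the left side is at least $cL^2$. Since $v_L(f)$ is bounded, $\sum_er_e\geq cL^2$ for large $L$.

By \eqref{eq:profile}, the edges not contained in $\Lambda_{RL}$ contribute at most $CR^{4-d}L^2$ to this sum. Fix $R$ large, and let $B$ be the edge set of $\Lambda_{RL}$. Then $\sum_{e\in B}r_e\geq cL^2$.

Choose a measurable set $I$ with $b=(W_+(I)-W_-(I))/2>0$, and let $T=\sum_{e\in B}\one_{Y_e\in I}$. Conditioning on $\sigma$ and using \eqref{eq:Leb}, we find
$$\Cov(F,T)=b\sum_{e\in B}r_e\geq cL^2,\qquad\Var T\leq|B|+b^2\sum_{e,e'\in B}\Cov(\sigma_e,\sigma_{e'})\leq CL^d .$$
Since $T$ is a function of $Y$, the Cauchy--Schwarz inequality gives
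\[\Var\big(\ee[F\mid Y]\big)\geq\frac{\Cov(F,T)^2}{\Var T}\geq cL^{4-d}.\qedhere\]
\end{proof}

\section{Gaussian example}\label{sec:Gaussian}

We close with the measurement $Y_e=\sqrt\Delta\,\sigma_e+Z_e$, where the $Z_e$ are independent standard Gaussian variables. Here $\eps_2^2=e^{4\Delta}-1$. For a box $\Lambda$ and $x,y\in\Lambda$, denote the Edwards--Anderson correlator by
$$q_\Lambda(\Delta)=\ee_\Lambda\big[G_\Lambda^Y(x,y)^2\big].$$
The equality in the next proposition is the identity of \cite{PPTZL,WDN}. The inequality comes from a version of their gauge transformation with two different temperatures.

\begin{prop}\label{prop:dual}
We have $q_\Lambda(\beta)=G_\Lambda(x,y)$ and, for every $\Delta>0$,
$$q_\Lambda(\Delta)\,q_\Lambda(\beta^2/\Delta)\geq G_\Lambda(x,y)^2 .$$
\end{prop}
\begin{proof}
Let $b_1=\sqrt\Delta$ and $b_2=\beta/\sqrt\Delta$. Consider two spin configurations $\sigma^1,\sigma^2$ and a vector $X\in\rr^E$, with joint density proportional to
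$$\prod_{e\in E}\exp\big(-X_e^2/2+X_e(b_1\sigma^1_e+b_2\sigma^2_e)\big).$$
Given $X$, the two configurations are independent. Let $a_i=\ee[\sigma^i_x\sigma^i_y\mid X]$.

Integrating out $X$ leaves a weight proportional to $\exp(\beta\sum_e\sigma_e^1\sigma_e^2)$. So the sitewise product $\sigma=\sigma^1\sigma^2$ has the Ising law at inverse temperature $\beta$ and is independent of $\sigma^2$. In particular $G_\Lambda(x,y)=\ee[a_1a_2]$.

Given the spins, the variables $Y_e=\sigma^2_eX_e-b_2$ are independent with laws $\mathcal N(b_1\sigma_e,1)$. Thus $Y$ is a record of $\sigma$ of strength $\Delta$, and $(\sigma,Y)$ is independent of $\sigma^2$. It follows that
$$\ee[\sigma_x\sigma_y\mid Y]=\ee[\sigma_x\sigma_y\mid X,\sigma^2]=\sigma^2_x\sigma^2_y\,a_1 .$$
Hence $q_\Lambda(\Delta)=\ee[a_1^2]$, and by symmetry $q_\Lambda(\beta^2/\Delta)=\ee[a_2^2]$. The Cauchy--Schwarz inequality gives the second claim. When $\Delta=\beta$ we have $a_1=a_2$, which gives the first.
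\end{proof}

\begin{thm}\label{thm:transition}
There exist $\Delta_0,C>0$ with the following property. For all $x,y\in\zz^d$ and every box $\Lambda$ large enough that $G_\Lambda(x,y)\geq G(x,y)/2$,
\begin{align*}
G_\Lambda(x,y)^2\leq q_\Lambda(\Delta)&\leq(1+C\Delta)\,G_\Lambda(x,y)^2&&\text{if }\Delta\leq\Delta_0,\\
q_\Lambda(\Delta)&=G_\Lambda(x,y)&&\text{if }\Delta=\beta,\\
q_\Lambda(\Delta)&\geq(1+C\beta^2/\Delta)^{-1}&&\text{if }\Delta\geq\beta^2/\Delta_0 .
\end{align*}
\end{thm}
\begin{proof}
We have $q_\Lambda=G_\Lambda^2+\Var(G_\Lambda^Y)$, so the first line follows from the finite volume bound of Theorem~\ref{thm:main} with $p=2$. The second line is contained in Proposition~\ref{prop:dual}. The third follows from that proposition and the first line, applied at $\beta^2/\Delta$.
\end{proof}

The first line of Theorem~\ref{thm:transition} is the weak measurement phase predicted in \cite{NJ,WDN}. The third line is long range order at strong measurement, which is already known in the setting of synchronization \cite{AMMSS}. Here it follows from the first line by duality.

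\end{document}
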